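\documentclass{amsart}
\usepackage{amsmath, amssymb, enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[equation]{}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\bcone}{\mathbf{B}}
\newcommand{\perf}{\mathcal{F}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}[2]{\operatorname{H}_{#1}(#2)}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
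\newcommand{\bsb}{\boldsymbol{b}}
\newcommand{\bsc}{\boldsymbol{c}}
\newcommand{\bse}{\boldsymbol{e}}
\newcommand{\bsr}{\boldsymbol{r}}
\newcommand{\bss}{\boldsymbol{s}}
\newcommand{\bst}{\boldsymbol{t}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Boij-S\"oderberg cones]{Frobenius pullbacks and Boij-S\"oderberg cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Iyengar, Ma, and Walker on cones of Betti tables of finite free complexes over graded rings with a linear Noether normalization. The Eisenbud-Schreyer inequalities are read off directly from Frobenius pullbacks of the complex, so neither lim Ulrich sequences nor the decomposition theorem over polynomial rings is needed.
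\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an infinite field and $R$ a finitely generated graded $k$-algebra of dimension $d$. When $R$ is a standard graded polynomial ring, the Betti table of each finitely generated graded module is a non-negative rational combination of certain explicit tables, the \emph{pure} ones. For Cohen-Macaulay modules this was predicted by Boij and S\"oderberg \cite{BS08} and established by Eisenbud and Schreyer \cite{ES09}; arbitrary modules are treated in \cite{BS12}. Eisenbud and Erman \cite{EE17} went on to treat complexes. Given a sequence $\bsc$ of lower bounds for the codimensions of the homology modules, they identified the cone $\bcone^{\bsc}(R)$ of Betti tables of finite free complexes obeying these bounds with a cone $\bcone^{\bsc}_d$ spanned by pure tables. The definitions are in Section~\ref{se:bs}.

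Iyengar, Ma, and Walker \cite{IMW23} discovered that $R$ need not be a polynomial ring. The purpose of this paper is to give a simpler proof of their main result:

\begin{theorem}[Theorem~\ref{th:main}]
If $R$ has a linear Noether normalization, then $\bcone^{\bsc}(R)\subseteq\bcone^{\bsc}_d$ for every codimension sequence $\bsc$. The two cones coincide if no term of $\bsc$ is $\infty$, and also if $R$ is Cohen-Macaulay.
\end{theorem}

The choice $\bsc=(\dots,\varnothing,c,\infty,\dots)$, with $c$ in position $0$, gives their statement on modules of finite projective dimension and codimension at least $c$.

Eisenbud and Erman had obtained results of this kind when $\operatorname{Proj}R$ carries an Ulrich sheaf, but such sheaves need not exist \cite{An26}. The proof in \cite{IMW23} approximates them. It starts from the lim Ulrich sequences of sheaves constructed in positive characteristic in \cite{IMW22}, following Ma \cite{Ma23}. These are converted into graded modules with uniform control on depth and regularity, and tensored with the given complex. One then applies the theorem of Eisenbud and Erman over a Noether normalization and takes a limit in the cone. The reverse inclusion uses the transversality theorem of Miller and Speyer \cite{MS08} and a comparison of codimensions along integral extensions.

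The proof given here uses none of those steps. It has three parts.
\begin{enumerate}[\quad\rm(1)]
\item The $q$th Frobenius pullback of a complex multiplies all its twists by $q$. As $q$ grows, the leading term of the relevant sheaf cohomology depends on $R$ only through its rank over a Noether normalization. One spectral sequence then gives the Eisenbud-Schreyer inequalities over $R$; see Theorem~\ref{th:positivity}.
\item These inequalities ensure that greedy subtraction of pure tables never gets stuck; see \ref{ch:inclusion}.
\item For the reverse inclusion, we substitute a filter-regular sequence of linear forms for the variables in a pure resolution; see \ref{ch:equality}.
\end{enumerate}
Beyond textbook facts, the inclusion $\bcone^{\bsc}(R)\subseteq\bcone^{\bsc}_d$ needs only the theorem of Peskine and Szpiro that Frobenius preserves finite free resolutions. In particular, the case of polynomial rings is proved along the way. The reverse inclusion relies, as it does in \cite{IMW23}, on the existence of pure resolutions over polynomial rings. The other results of \cite{IMW23}, on lim Ulrich sequences and on cohomology tables, are not considered here.

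The ingredients have the following sources. The functionals, and the idea of proving their positivity with a spectral sequence and line bundles on $(\bbP^1)^m$, come from \cite{ES09}. Our filtration by degrees is a form of the pairing in \cite{EE17}. The greedy algorithm is from \cite{BS08}, and from \cite{EE17} for complexes. Scaling the line bundles by $q$ to match the Frobenius is the idea behind Ma's construction \cite{Ma23, IMW22}. The simplification comes from applying that idea to one inequality at a time. Only finitely many limits of ranks then have to be computed, and no approximation to an Ulrich module has to be built.

\section{Sheaves on products of projective lines}
\label{se:sheaves}

In this section $k$ is an infinite field, $m\ge 0$ is an integer, and $Z:=(\bbP^1_k)^m$. Given a coherent sheaf $\mcN$ on $Z$ and $\bsb\in\bbZ^m$, set
\[
\mcN(\bsb):=\mcN\otimes\mcO_Z(b_1,\dots,b_m)
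\quad\text{and}\quad
h^s(\mcN):=\rank_k\operatorname{H}^s(Z,\mcN)\,.
\]
We write $\one$ for $(1,\dots,1)$. The following estimate is of a standard kind; compare \cite{Ku06}.

\begin{lemma}
\label{le:asymptotic}
If $\mcN$ is a coherent sheaf of rank $e$ on $Z$, then for each $\bsb\in\bbZ^m$ one has
\[
\lim_{q\to\infty}\frac{h^s(\mcN(q\bsb))}{q^m}=
\begin{cases}
e\,|b_1\cdots b_m| & \text{if exactly $s$ of the $b_i$ are negative,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Set $|\bsb|:=\sum_i|b_i|$. We first check, by induction on $n\ge0$, that a coherent sheaf $\mcT$ with support of dimension at most $n$ satisfies
\[
h^s(\mcT(\bsb))=O\big((1+|\bsb|)^n\big)\quad\text{for all $s$, as $\bsb$ ranges over $\bbZ^m$.}
\]
For $n=0$ the left side is independent of $\bsb$. Suppose $n\ge1$. As $k$ is infinite, the $i$th projection $Z\to\bbP^1$ has a fiber $D_i$, over a rational point, that contains no associated point of $\mcT$. With $\bse_i$ the $i$th unit vector, there are exact sequences
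\[
0\lra\mcT(\bsb-\bse_i)\lra\mcT(\bsb)\lra\mcT|_{D_i}(\bsb)\lra0\,,
\]
and the support of $\mcT|_{D_i}$ has dimension at most $n-1$. So changing one coordinate of $\bsb$ by one changes $h^s(\mcT(\bsb))$ by $O((1+|\bsb|)^{n-1})$. The bound follows, since $\bsb$ is reached from the origin in $|\bsb|$ such steps.

Now choose $u$ such that $\mcN(u\one)$ is globally generated. Picking $e$ sections that form a basis at the generic point gives an injection $\mcO_Z(-u\one)^e\to\mcN$ whose cokernel is supported on a proper closed subset of $Z$. By the bound above,
\[
h^s(\mcN(q\bsb))=e\,h^s(\mcO_Z(q\bsb-u\one))+o(q^m)\,.
\]
On $\bbP^1$, the ratios $h^0(\mcO(qb-u))/q$ and $h^1(\mcO(qb-u))/q$ tend to $\max\{b,0\}$ and $\max\{-b,0\}$, respectively. The K\"unneth formula completes the proof.
\end{proof}

\begin{chunk}
\label{ch:functor}
Let $A:=k[x_0,\dots,x_m]$ with its standard grading. Multiplying $m$ binary linear forms defines a finite surjective map $\rho\colon Z\to\bbP^m=\operatorname{Proj}A$ with $\rho^*\mcO(1)\cong\mcO_Z(\one)$. It is flat, because both varieties are smooth. Hence the functor
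\[
M\longmapsto M_Z:=\rho^*\widetilde M\,,
\]
from finitely generated graded $A$-modules to coherent sheaves on $Z$, is exact. It kills modules of finite length, preserves rank, and takes $M(j)$ to $M_Z(j\one)$.
\end{chunk}

\section{Boij-S\"oderberg theory}
\label{se:bs}

This section fixes the terminology, which agrees with that of \cite{EE17, IMW23}, and introduces the functionals used in the proof.

\begin{chunk}
\label{ch:rings}
Let $k$ be an infinite field and $R=\bigoplus_{i\geqslant0}R_i$ a finitely generated graded $k$-algebra with $R_0=k$. Set $\fm:=R_{\geqslant1}$ and $d:=\dim R$. We assume $R$ has a \emph{linear Noether normalization}: a subalgebra generated by a system of parameters lying in $R_1$. Since $k$ is infinite, this amounts to $\sqrt{R_1R}=\fm$, a condition inherited by graded quotients.

Let $M$ be a finitely generated graded $R$-module. A homogeneous prime other than $\fm$ meets $R_1$ in a proper subspace, so some $y\in R_1$ avoids every associated prime of $M$ other than $\fm$. Such a $y$ is called \emph{filter-regular} on $M$. It acts injectively on $M_\fp$ for each prime $\fp\ne\fm$, and $\dim(M/yM)=\dim M-1$ provided $\dim M\ge1$.

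We write $\codim M$ for the height of the annihilator of $M$. Thus $\dim M\le d-\codim M$, where the zero module has codimension $\infty$ and dimension $-\infty$.
\end{chunk}

\subsection*{Complexes and their tables}
A \emph{table} is an element of $V:=\bigoplus_{i,j\in\bbZ}\bbQ$; tables are compared entrywise. A \emph{finite free complex} $F$ is a bounded complex of finitely generated graded free $R$-modules, with differentials of degree zero. Its \emph{Betti table} $\beta(F)$ has entries $\beta_{i,j}(F):=\rank_k\HH i{k\otimes_RF}_j$. Up to quasi-isomorphism $F$ is \emph{minimal}, meaning that the entries of its differentials lie in $\fm$, and then $F_i\cong\bigoplus_jR(-j)^{\beta_{i,j}(F)}$.

A \emph{codimension sequence} is a non-decreasing sequence $\bsc=(c_i)_{i\in\bbZ}$ in the ordered set $\{\varnothing<0<1<\dots<d<\infty\}$. Let $\perf^{\bsc}(R)$ be the class of finite free complexes $F$ such that $\beta_{i,j}(F)=0$ if $c_i=\varnothing$, and $\codim\HH iF\ge c_i$ otherwise. The non-negative rational combinations of their Betti tables form the cone $\bcone^{\bsc}(R)$.

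\subsection*{Pure tables}
A \emph{degree sequence} $\bst$ on an interval $[a,n]$ is a list of integers $t_a<\dots<t_n$ with $0\le n-a\le d$. Its \emph{codimension} is $l:=n-a$. We put $t_i:=-\infty$ for $i<a$ and $t_i:=\infty$ for $i>n$, and order degree sequences termwise. The \emph{pure table} $\beta(\bst)$ has as its only nonzero entries
\[
\beta(\bst)_{i,t_i}:=\frac{\prod_{s\ne a}|t_s-t_a|}{\prod_{s\ne i}|t_s-t_i|}
\qquad\text{for $a\le i\le n$,}
\]
where $s$ runs over $[a,n]$. One says $\bst$ is \emph{compatible} with $\bsc$ if $0\le c_a\le l\le c_{a+1}$. The cone $\bcone^{\bsc}_d$ consists of the non-negative rational combinations of the $\beta(\bst)$ with $\bst$ compatible with $\bsc$.

Pure tables satisfy the equations of Herzog and K\"uhl \cite{HK84}:
\begin{equation}
\label{eq:HK}
\sum_{i,j}(-1)^iP(j)\,\beta(\bst)_{i,j}=0
\quad\text{for every polynomial $P$ of degree less than $l$.}
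\end{equation}
Indeed, the sum is proportional to $\sum_iP(t_i)/\prod_{s\ne i}(t_i-t_s)$, which by Lagrange interpolation is the coefficient of $x^l$ in $P(x)$.

The next result is due to Eisenbud and Schreyer \cite[Theorem~0.1]{ES09}, and in characteristic zero to Eisenbud, Fl{\o}ystad, and Weyman \cite{EFW11}. It is used only in \ref{ch:equality}.

\begin{theorem}
\label{th:pure}
For each degree sequence $\bst$ on $[0,l]$, the standard graded polynomial ring $k[z_1,\dots,z_l]$ has a graded module of finite length whose minimal free resolution has Betti table a positive rational multiple of $\beta(\bst)$. \qed
\end{theorem}

\subsection*{The Eisenbud-Schreyer functionals}
A functional is attached to each place where a degree sequence increases by exactly one.

\begin{chunk}
\label{ch:functional}
Let $\bst$ be a degree sequence on $[a,n]$, of codimension $l$, and $\tau$ an index with $a\le\tau<n$ and $t_{\tau+1}=t_\tau+1$. For $v\in V$ set
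\[
\phi_{\bst,\tau}(v):=\sum_{i\in\bbZ}\ \sum_{j\leqslant t_i}(-1)^{i-a}P(j)\,v_{i,j}
\qquad\text{where}\qquad
P(x):=\prod_{\substack{a\leqslant s\leqslant n\\ s\ne\tau,\tau+1}}(t_s-x)\,.
\]
\end{chunk}

\begin{lemma}
\label{le:functional}
In the notation of \ref{ch:functional}, the following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item If $\bss\le\bst$ is a degree sequence of codimension at least $l$, then $\phi_{\bst,\tau}(\beta(\bss))=0$.
\item If $w$ is a table with $w_{i,j}=0$ whenever $j<t_i$, then
\[
\phi_{\bst,\tau}(w)=|P(t_\tau)|\,w_{\tau,t_\tau}-|P(t_{\tau+1})|\,w_{\tau+1,t_{\tau+1}}\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every nonzero entry of $\beta(\bss)$ lies in the range $j\le t_i$, and $P$ has degree $l-1$, so \eqref{eq:HK} applies.

(2) Only the terms with $j=t_i$ contribute. Among these, $P(t_i)$ is zero unless $i$ is $\tau$ or $\tau+1$, and in those two cases its sign is $(-1)^{\tau-a}$.
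\end{proof}

\section{The Eisenbud-Schreyer inequalities}
\label{se:positivity}

Here is the central result. For polynomial rings it goes back to \cite{ES09, EE17}.

\begin{theorem}
\label{th:positivity}
Let $R$ be as in \ref{ch:rings}, and let $\bst$ and $\tau$ be as in \ref{ch:functional}. If $F$ is a finite free complex with $\dim\HH iF\le d-l$ for all $i>a$, then $\phi_{\bst,\tau}(\beta(F))\ge0$.
\end{theorem}

After the reduction below, the proof is given in \ref{ch:char-p} for fields of positive characteristic and in \ref{ch:char-0} for those of characteristic zero.

\begin{chunk}
\label{ch:reduction}
Take $F$ to be minimal. Discarding the terms $F_i$ with $i<a$ affects neither the hypothesis nor the conclusion, so after reindexing we have $a=0$ and $F_i=0$ for $i<0$.

Suppose $d>l$, and pick $y\in R_1$ filter-regular on $R\oplus\bigoplus_i\HH iF$. Then $R/yR$ has dimension $d-1$, and the complex $F/yF$ over it has the same Betti table as $F$. At a prime $\fp\ne\fm$, the element $y$ acts injectively on $F_\fp$ and on its homology, so
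\[
\HH i{F/yF}_\fp\cong\big(\HH iF/y\HH iF\big)_\fp\,.
\]
Hence $\dim\HH i{F/yF}\le\max\{0,\dim\HH iF-1\}\le d-1-l$ for $i\ge1$. Repeating this step, we may assume that
\begin{equation}
\label{eq:reduced}
d=l\qquad\text{and}\qquad\text{$\HH iF$ has finite length for $i\ge1$.}
\end{equation}
\end{chunk}

\subsection*{Positive characteristic}
Let $F$ be a complex of finite free modules over a noetherian ring of prime characteristic $p$, and $q$ a power of $p$. The \emph{Frobenius pullback} $F^{[q]}$ is obtained by raising each entry in the matrices of the differentials to the $q$th power. This operation commutes with localization. The theorem of Peskine and Szpiro \cite[Th\'eor\`eme~I.1.7]{PS73} reads: if $F$ is bounded, with $F_i=0$ for $i<0$ and $\HH iF=0$ for $i\ge1$, then $\HH i{F^{[q]}}=0$ for $i\ge1$. See also \cite[Theorem~8.2.7]{BH98}.

\begin{chunk}[Proof of Theorem~\ref{th:positivity} in characteristic $p>0$]
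\label{ch:char-p}
Make the reductions of \ref{ch:reduction}. Set $m:=l-1$ and $\beta_{i,j}:=\beta_{i,j}(F)$. We apply the functor of \ref{ch:functor} to $R$-modules by way of a linear Noether normalization $A=k[x_0,\dots,x_m]$ of $R$. The sheaf $\mcN:=R_Z$ has rank $e:=\rank_AR>0$. Let $\bsr\in\bbZ^m$ be the list of the $t_s$ with $0\le s\le l$ and $s\ne\tau,\tau+1$, so that $P(j)=\prod_{s=1}^m(r_s-j)$.

For each power $q$ of $p$, the complex $F^{[q]}$ is graded, with $F^{[q]}_i=\bigoplus_jR(-qj)^{\beta_{i,j}}$. Consider the complex of sheaves
\[
\mcG:=(F^{[q]})_Z(q\bsr)\,,\qquad\text{with terms}\quad
\mcG_i=\bigoplus_j\mcN\big(q(\bsr-j\one)\big)^{\beta_{i,j}}\,.
\]
By \eqref{eq:reduced} and the theorem of Peskine and Szpiro, applied at each prime $\fp\ne\fm$, the modules $\HH i{F^{[q]}}$ have finite length for $i\ge1$. So $\mcG$ is quasi-isomorphic to a sheaf, and its hypercohomology $\mathbb H^{-\nu}(Z,\mcG)$ is zero for $\nu\ge1$.

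As $F$ is minimal, the differential of $\mcG$ maps the summands indexed by $j$ into those indexed by integers less than $j$. Thus $j$ defines a finite increasing filtration of $\mcG$ whose subquotients have zero differential. Indexed by total homological degree $\nu$ and filtration degree $j$, its spectral sequence is
\[
E^1_{\nu,j}=\bigoplus_i\operatorname{H}^{i-\nu}\big(Z,\mcN(q(\bsr-j\one))\big)^{\beta_{i,j}}
\ \Longrightarrow\ \mathbb H^{-\nu}(Z,\mcG)\,,
\]
with differentials $E^u_{\nu,j}\to E^u_{\nu-1,j-u}$ for $u\ge1$.

Let $\ve(j)\in\{0,1,2\}$ be the number of integers among $t_\tau,t_\tau+1$ that are less than $j$, and define weights
\[
\omega(\nu,j):=
\begin{cases}
(-1)^\nu&\text{if $\nu\ge\ve(j)$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{claim}
If $j'<j$, then $\omega(\nu,j)+\omega(\nu-1,j')\ge0$.
\end{claim}

For $\nu\le0$ neither weight is negative. For $\nu\ge2$, whichever of $\nu$ and $\nu-1$ is even is at least $2$, and so contributes $1$. For $\nu=1$ the only possible negative weight is $\omega(1,j)=-1$. In that case $j\le t_\tau+1$, so $j'\le t_\tau$ and $\omega(0,j')=1$. This proves the claim.

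On passing to the next page, each differential lowers the ranks of its source and of its target by the same amount. By the claim, then, the sum $\sum_{\nu,j}\omega(\nu,j)\rank_kE^u_{\nu,j}$ is non-increasing in $u$. It is non-negative on the last page, where only terms with $\nu\le0$ survive. Therefore
\[
\sum_{i,j,s}\omega(i-s,j)\,h^s\big(\mcN(q(\bsr-j\one))\big)\,\beta_{i,j}\ \ge\ 0\,.
\]
Divide this finite sum by $eq^m$ and let $q\to\infty$. Writing $\sigma(j)$ for the number of entries of $\bsr$ that are less than $j$, we get from Lemma~\ref{le:asymptotic} that
\begin{equation}
\label{eq:limit}
\sum_{i,j}\omega(i-\sigma(j),j)\,|P(j)|\,\beta_{i,j}\ \ge\ 0\,.
\end{equation}
Now $\sigma(j)+\ve(j)$ counts the terms of $t_0,\dots,t_l$ that are less than $j$. So $i-\sigma(j)\ge\ve(j)$ holds precisely when $j\le t_i$. Also $(-1)^{\sigma(j)}|P(j)|=P(j)$. The left side of \eqref{eq:limit} is thus $\phi_{\bst,\tau}(\beta(F))$. \qed
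\end{chunk}

\subsection*{Characteristic zero}
As in \cite{IMW23}, we specialize to positive characteristic. Because of \eqref{eq:reduced}, only Hilbert functions need to be preserved. The tool is generic freeness \cite[Theorem~14.4]{Ei95}: if $W$ is a noetherian domain and $M$ is a finitely generated module over a finitely generated $W$-algebra, then $M[1/w]$ is free over $W[1/w]$ for some nonzero $w\in W$.

\begin{chunk}[Proof of Theorem~\ref{th:positivity} in characteristic zero]
\label{ch:char-0}
Make the reductions of \ref{ch:reduction}. Present $R$ by finitely many homogeneous generators of positive degree and homogeneous relations. Express a linear system of parameters $\bsx$, and the nonzero entries of the differentials of $F$, as homogeneous polynomials in the generators. Let $W\subset k$ be the subring generated by all the coefficients that occur. The same formulas define a graded $W$-algebra $R_W$ and maps $\partial_i$ of graded free $R_W$-modules, from which $R$ and $F$ are recovered by applying $k\otimes_W-$.

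After inverting one element of $W$, we may assume that $R_W$, $R_W/(\bsx)$, and each $\coker\partial_i$ are free over $W$. Then $R_W\subseteq R$, so the $\partial_i$ form a complex $F_W$. The residue field of $W$ at a maximal ideal is finite; let $k'$ be its algebraic closure. Set $R':=k'\otimes_WR_W$ and $F':=k'\otimes_WF_W$. The complex $F'$ is minimal, and $\beta(F')=\beta(F)$.

The graded components of $R_W$, $R_W/(\bsx)$, and $\coker\partial_i$ are finitely generated projective modules over the domain $W$, so they have the same ranks over $k'$ as over $k$. Hence $\dim R'=d$ and $\bsx$ is a linear system of parameters for $R'$. Moreover, cokernels commute with base change, and for any complex $(C,\partial)$ there are exact sequences
\[
0\lra\HH iC\lra\coker\partial_{i+1}\lra C_{i-1}\lra\coker\partial_i\lra0\,.
\]
So $\HH i{F'}$ and $\HH iF$ have the same Hilbert function. Thus \eqref{eq:reduced} holds for $F'$, and \ref{ch:char-p} gives the inequality. \qed
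\end{chunk}

\section{Cones of Betti tables}
\label{se:cones}

We can now prove the theorem of Iyengar, Ma, and Walker.

\begin{theorem}
\label{th:main}
Let $R$ be as in \ref{ch:rings}. For every codimension sequence $\bsc$ one has $\bcone^{\bsc}(R)\subseteq\bcone^{\bsc}_d$. The two cones coincide if no $c_i$ is $\infty$, and also if $R$ is Cohen-Macaulay.
\end{theorem}

\begin{chunk}[Proof of the inclusion]
\label{ch:inclusion}
Let $F\in\perf^{\bsc}(R)$ be minimal and nonzero, and set $v:=\beta(F)$. We may replace each $\varnothing$ in $\bsc$ by $0$. Indeed, if a degree sequence on $[a,n]$ occurs with positive coefficient in a decomposition of $v$, then $F_a\ne0$, so $c_a$ and $c_{a+1}$ were not altered.

Let $N$ be the largest index with $F_N\ne0$. Then $c_{N-d}\le d$. For otherwise $\HH iF=0$ for $i\ge N-d$, and $F_{\geqslant N-d-1}$ would be a minimal free resolution of length $d+1$, contrary to the Auslander-Buchsbaum formula. Hence for $n\le N$ the integer
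\[
a(n):=\max\{a\in\bbZ\mid a+c_a\le n\}
\]
exists and lies in $[n-d,n]$. It is non-decreasing in $n$. For $a=a(n)$ one has $c_a\le n-a\le c_{a+1}$, so every degree sequence on $[a(n),n]$ is compatible with $\bsc$.

By a \emph{stage} we mean a pair $(\bst,w)$, where $\bst$ is a degree sequence on $[a(n),n]$ for some $n\le N$ and $w\ge0$ is a table, such that
\begin{enumerate}[\quad\rm(a)]
\item $w_{i,j}=0$ whenever $j<t_i$;
\item $v-w$ is a non-negative rational combination of tables $\beta(\bss)$, where each $\bss$ is compatible with $\bsc$ and $\bss\le\bst$.
\end{enumerate}
Note that $w\le v$. There is a stage with $n=N$ and $w=v$: take the finite terms of $\bst$ to be less than all the twists $j$ occurring in $F$. Our goal is a stage with $w=0$.

\begin{claim}
Given a stage $(\bst,w)$, there is a stage whose degree sequence is obtained from $\bst$ by adding $1$ to one of its finite terms.
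\end{claim}

Say $\bst$ is on $[a,n]$, and set $l:=n-a$. Subtract from $w$ the largest multiple of $\beta(\bst)$ that leaves it non-negative. The pair $(\bst,w)$ is still a stage, and now $w_{\tau,t_\tau}=0$ for some $\tau\in[a,n]$. Choose the largest such $\tau$. If $t_\tau+1<t_{\tau+1}$, as is the case when $\tau=n$, then adding $1$ to $t_\tau$ gives the required stage.

Suppose instead that $t_{\tau+1}=t_\tau+1$. Let $\bss$ be a degree sequence as in (b), say on $[a',n']$. From $\bss\le\bst$ we get $a'\ge a$ and $n'\ge n$. If $a'=a$, then $n'-a'\ge l$. If $a'>a$, then $n'-a'\ge c_{a'}\ge c_{a+1}\ge l$. So $\phi_{\bst,\tau}(v-w)=0$, by Lemma~\ref{le:functional}(1). For $i>a$ one has $\dim\HH iF\le d-c_i\le d-l$, so Theorem~\ref{th:positivity} applies to $F$. Together with Lemma~\ref{le:functional}(2), it yields
\[
0\le\phi_{\bst,\tau}(v)=\phi_{\bst,\tau}(w)=-|P(t_{\tau+1})|\,w_{\tau+1,t_{\tau+1}}\,.
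\]
As $P(t_{\tau+1})\ne0$, this forces $w_{\tau+1,t_{\tau+1}}=0$, contradicting the choice of $\tau$. The claim is proved.

Apply the claim repeatedly. The sum of the finite terms of $\bst$ grows each time, so the largest of them, $t_n$, eventually exceeds all the twists occurring in $F$. At that point $w_{n,j}=0$ for all $j$, by (a) and because $w\le v$. Now replace $t_n$ by $\infty$. For $a(n-1)\le i<a(n)$, replace $t_i=-\infty$ by increasing integers that are less than the other finite terms of $\bst$ and all the twists in $F$. This preserves (a), and also (b) since no term of $\bst$ has decreased. We have obtained a stage on $[a(n-1),n-1]$.

Continuing in this way, we reach a stage on $[a(n),n]$ where $F_i=0$ for all $i\le n$. Then $w_{i,j}=0$ for $i\le n$ since $w\le v$, and for $i>n$ by (a). So $w=0$, and (b) says that $v$ is in $\bcone^{\bsc}_d$. \qed
\end{chunk}

\begin{chunk}[Proof of the equality]
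\label{ch:equality}
Let $\bst$ be a degree sequence on $[a,a+l]$ compatible with $\bsc$. It suffices to find $F\in\perf^{\bsc}(R)$ with $\beta(F)$ a positive multiple of $\beta(\bst)$. Set $S:=k[z_1,\dots,z_l]$. By Theorem~\ref{th:pure}, there is a graded $S$-module $M$ of finite length whose minimal free resolution $G$, shifted to begin in homological degree $a$, has such a Betti table.

Choose $\bsy=y_1,\dots,y_l$ in $R_1$ with each $y_s$ filter-regular on $R/(y_1,\dots,y_{s-1})$. Map $S$ to $R$ by $z_s\mapsto y_s$, and set $F:=R\otimes_SG$. Then $\beta(F)=\beta(G)$ and $F_i=0$ for $i<a$. As $M$ has a finite filtration by twists of $k$, the support of $\HH{a+i}F=\Tor^S_i(R,M)$ lies in that of the Koszul homology module $\Tor^S_i(R,k)=\HH i{\bsy;R}$.

If $\fp\ne\fm$ is a prime containing $\bsy$, then $\bsy$ is a regular sequence in $R_\fp$. This has two consequences. First, since $\fm$ has height $d\ge l$, every prime containing $\bsy$ has height at least $l$, and so
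\[
\codim\HH aF\ge l\ge c_a\,.
\]
Second, $\HH i{\bsy;R}$ is supported in $\{\fm\}$ for $i\ge1$, and so $\codim\HH iF\ge d$ for $i>a$. Thus $F$ is in $\perf^{\bsc}(R)$ when no $c_i$ is $\infty$.

When $R$ is Cohen-Macaulay, $\bsy$ is a regular sequence in $R_\fm$ as well, for it generates an ideal of height $l$. Then $\HH iF=0$ for $i>a$, and $F$ is in $\perf^{\bsc}(R)$ with no restriction on $\bsc$. \qed
\end{chunk}

This completes the proof of Theorem~\ref{th:main}. We end by noting that its first assertion needs no hypothesis on the field or on linear forms.

\begin{chunk}
Let $k$ be any field and $R=\bigoplus_{i\geqslant0}R_i$ any finitely generated graded $k$-algebra with $R_0=k$. Take a homogeneous system of parameters $f_1,\dots,f_d$, and set
\[
R':=(\bar k\otimes_kR)[x_1,\dots,x_d]\big/\big(x_s^{\deg f_s}-f_s\mid 1\le s\le d\big)\,,
\]
with each $x_s$ of degree one. This ring is finite and free over $\bar k\otimes_kR$, and the $x_s$ form a linear system of parameters for it. Base change to $R'$ preserves the Betti table of a finite free complex and the dimensions of its homology modules. The argument in \ref{ch:inclusion} uses the codimension conditions only through the bounds $\dim\HH iF\le d-c_i$. Hence $\bcone^{\bsc}(R)\subseteq\bcone^{\bsc}_d$ for this $R$ too.
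\end{chunk}

\begin{thebibliography}{99}

\bibitem{An26}
C.~Anghel, \emph{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}, preprint (2026), arXiv:2609.02718.

\bibitem{BS08}
M.~Boij and J.~S\"oderberg, \emph{Graded Betti numbers of Cohen-Macaulay modules and the multiplicity conjecture}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 85--106.

\bibitem{BS12}
M.~Boij and J.~S\"oderberg, \emph{Betti numbers of graded modules and the multiplicity conjecture in the non-Cohen-Macaulay case}, Algebra Number Theory \textbf{6} (2012), 437--454.

\bibitem{BH98}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised ed., Cambridge Stud. Adv. Math., vol.~39, Cambridge University Press, 1998.

\bibitem{Ei95}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math., vol.~150, Springer, 1995.

\bibitem{EE17}
D.~Eisenbud and D.~Erman, \emph{Categorified duality in Boij--S\"oderberg theory and invariants of free complexes}, J. Eur. Math. Soc. \textbf{19} (2017), 2657--2695.

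\bibitem{EFW11}
D.~Eisenbud, G.~Fl{\o}ystad, and J.~Weyman, \emph{The existence of equivariant pure free resolutions}, Ann. Inst. Fourier \textbf{61} (2011), 905--926.

\bibitem{ES09}
D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

\bibitem{HK84}
J.~Herzog and M.~K\"uhl, \emph{On the Betti numbers of finite pure and linear resolutions}, Comm. Algebra \textbf{12} (1984), 1627--1646.

\bibitem{IMW22}
S.~B.~Iyengar, L.~Ma, and M.~E.~Walker, \emph{Multiplicities and Betti numbers in local algebra via lim Ulrich points}, Algebra Number Theory \textbf{16} (2022), 1213--1257.

\bibitem{IMW23}
S.~B.~Iyengar, L.~Ma, and M.~E.~Walker, \emph{Lim Ulrich sequences and Boij-S\"oderberg cones}, Forum Math. Sigma \textbf{11} (2023); arXiv:2209.03498.

\bibitem{Ku06}
A.~K\"uronya, \emph{Asymptotic cohomological functions on projective varieties}, Amer. J. Math. \textbf{128} (2006), 1475--1519.

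\bibitem{Ma23}
L.~Ma, \emph{Lim Ulrich sequences and Lech's conjecture}, Invent. Math. \textbf{231} (2023), 407--429.

\bibitem{MS08}
E.~Miller and D.~E.~Speyer, \emph{A Kleiman-Bertini theorem for sheaf tensor products}, J. Algebraic Geom. \textbf{17} (2008), 335--340.

\bibitem{PS73}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\end{thebibliography}

\end{document}
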